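# Stable Shifted Boundary Conditions of Arbitrary Order for Hyperbolic Systems and Their Numerical Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Shifted Boundary Method (SBM) discards the cells cut by the boundary and compensates by modifying the boundary conditions. For hyperbolic systems, the high-order modifications in use have been found unstable on staircase boundaries, and the existence of stable ones was recently posed as an open question. In this article we construct such conditions for every polynomial degree $k$ and every symmetric system with dissipative or reflecting boundary conditions, in domains with corners and edges. The discontinuous Galerkin scheme on the surrogate domain is left unchanged. Only the ghost state in the boundary flux is new: it is a weighted least-squares fit on patches of width $H$, and it uses only point values of the shift map. First, we prove that the energy grows at a rate at most $Ch/H^2$, and that no ghost state of the same reach that is exact on affine data can improve this bound. Thus $H\gtrsim\sqrt h$ is necessary and sufficient for a mesh-independent energy estimate. Second, we prove convergence of order $k+1/2$ for linear systems and for smooth solutions of nonlinear systems, including the Euler equations with slip walls. Finally, the same formula gives order $k+1/2$ for the Poisson and Stokes problems with embedded Dirichlet and Neumann boundaries. No small-gap assumption is made.

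## 1. Introduction

This article constructs shifted boundary conditions of arbitrary order for first-order systems, and proves their stability and convergence when the distance between the true and surrogate boundaries is as large as the mesh size $h$. The main application is to hyperbolic problems with reflecting walls. To our knowledge, no such result was available for them in more than one space dimension.

Unfitted methods avoid the generation of body-fitted grids. For hyperbolic problems, the provably stable high-order ones work with an approximation of the energy of the true domain. Examples are cut-cell discontinuous Galerkin (DG) methods [3,23] and summation-by-parts operators on point clouds [14]. They modify the mass matrix and require quadrature on cut cells.

The SBM [17] is an approximate domain method, in a line that goes back to [4]. It keeps a standard discretization on the uncut cells and changes only the boundary conditions. Ghost-point and inverse Lax–Wendroff methods [16,22] and constrained least-squares reconstructions [9,19] follow the same principle.

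Atallah, Canuto and Scovazzi [1] proved stability and convergence of the SBM for the Poisson and Stokes problems. They assumed that the shift satisfies $|d|\le Ch^{1+\zeta}$ with $\zeta>0$, and that Neumann boundaries are body-fitted. Higher degrees are studied in [2,8], and the Gap-SBM [7] treats Neumann conditions by integrating over the gap between the two boundaries. The SBM was extended to hyperbolic systems in [6,20]. Ciallella [5] recently showed numerically that both Taylor-type and minimization-based corrections are unstable for acoustics, already on a tilted straight wall, with growth rates of order $1/h$. He proposed a gap method, and left open whether stable high-order corrections exist on the staircase itself.

In the present work we answer this question for corrections that use a patch of cells. The ghost state is a polynomial fit of three sets of data: the outgoing characteristics on the surrogate boundary, the solution in the patch, and the boundary condition at the shifted points. A least-squares projection is a contraction. For suitable weights, the divergence theorem turns this fact into a bound of the incoming energy by the outgoing energy. The gap appears in the proof but never in the scheme.

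Least-squares fits with boundary data come from [9,19], and we blend them by a partition of unity as in [18]. The interior error analysis follows [11,15,24]. The choice of weights, the resulting contraction property and the sharp scale $H\simeq\sqrt h$ are, as far as we know, new.

The results have limitations. Stability means a bound $e^{Ct}$ with $C$ independent of the grid. The constant can be made arbitrarily small, but eigenvalues with small positive real part are not excluded. The fits have degree $2k+1$, so the error estimates require $2k+2$ derivatives of the solution. We report no numerical experiments.

The article is organized as follows. Section 2 defines the ghost state and proves its basic properties. Section 3 treats linear hyperbolic systems, Section 4 the Poisson and Stokes equations, and Section 5 nonlinear conservation laws. Section 6 is a summary, and standard inequalities are collected in the Appendix.

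## 2. The shifted boundary method

*Notation.* The space dimension is $n\ge2$ and the unknown has $m$ components. The repeated index $\ell$ is summed from $1$ to $n$. We write $\mathcal P^r$ for the $\mathbb R^m$-valued polynomials of total degree at most $r$, and $\|\cdot\|_D$ for the norm of $L^2(D)$. Constants $c,C$ may depend on the domain, the coefficients, the grid regularity and the degrees. After Lemma 1 they may also depend on the parameter $\alpha$. They never depend on $h$, on $H$, or on how the boundary cuts the grid.

### 2.1. The true domain, the surrogate domain and maps

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$. A neighborhood of $\overline\Omega$ is covered by a conforming, shape-regular, quasi-uniform grid, simplicial or Cartesian, with maximal cell diameter $h$. The cells contained in $\overline\Omega$ form the *surrogate domain* $\tilde\Omega_h$, with boundary $\tilde\Gamma_h$ and outer normal $\tilde\nu$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\tilde\Omega_h)$.

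Let $V_h$ be the space of discontinuous piecewise polynomials of degree $k\ge1$ on $\tilde\Omega_h$. On Cartesian cells, the degree may be taken in each variable. Let $\pi$ be the $L^2$-projection onto $V_h$.

On the faces of $\tilde\Gamma_h$ we use a fixed quadrature rule with positive weights, exact for products of two traces of $V_h$. The resulting discrete inner product on $\tilde\Gamma_h$ is $\langle\cdot,\cdot\rangle$. For a positive semidefinite matrix field $B$ we set $|v|_B^2=\langle Bv,v\rangle$.

**Assumption 1 (Shift).** Each quadrature node $\tilde x$ is assigned a point $M_h(\tilde x)=\tilde x+d(\tilde x)\in\Gamma$ with $|d(\tilde x)|\le Ch$.

Any closest point is admissible. The map $M_h$ need not be continuous or injective, and the direction of $d$ is arbitrary.

We consider systems
$$
\partial_tu+Ku+A_\ell\partial_\ell u=f\quad\text{in }\Omega,\qquad Pu=g\quad\text{on }\Gamma. \tag{1}
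$$
The matrices $A_\ell$ are symmetric and Lipschitz in $\overline\Omega$, and $A_\nu=\nu_\ell A_\ell$. The matrix $K$ is symmetric positive semidefinite. For $y\in\Gamma$, $P(y)$ is an orthogonal projector.

**Assumption 2 (Boundary condition).**

(i) For almost every $y\in\Gamma$, $\xi\cdot A_{\nu(y)}\xi\ge0$ for all $\xi\in\ker P(y)$.

(ii) There is a set $E\subset\Gamma$, possibly empty, such that $|P(y)-P(y')|\le C|y-y'|$ whenever $|y-y'|\le c\operatorname{dist}(y,E)$. In any ball of radius $\rho$, the points of $\Gamma$ within distance $t\le\rho$ of $E$ have surface measure at most $Ct\rho^{n-2}$.

The set $E$ collects the corners, the edges and the changes of boundary condition. The assumption covers acoustic walls, perfect conductors, clamped and traction-free elastic boundaries, and inflow, outflow and absorbing conditions. Splitting $\xi=(\xi-P\xi)+P\xi$ in (i) gives
$$
\xi\cdot A_\nu\xi\ge-C|P\xi|\,|\xi|\qquad\forall\xi\in\mathbb R^m. \tag{2}
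$$

### 2.2. General strategy

On a face with normal $\nu$ pointing from side 1 to side 2, the numerical flux is $A^+u_1-A^-u_2$. The matrices $A^\pm$ are bounded, symmetric and positive semidefinite, and $A^+-A^-=A_\nu$. The upwind flux has $A^\pm=\frac12(|A_\nu|\pm A_\nu)$, and the Lax–Friedrichs flux has $A^\pm=\frac12(\lambda I\pm A_\nu)$. In view of Section 5, the present section only requires
$$
|A^+-A^--A_{\tilde\nu}|\le Ch\quad\text{at the quadrature nodes of }\tilde\Gamma_h. \tag{3}
$$
On $\tilde\Gamma_h$ the exterior value $u_2$ is a *ghost state*, which we now define.

Fix a degree $r\ge k$, a parameter $\alpha\ge1$ and a patch width $H$, and set
$$
\epsilon=h/H,\qquad \omega=\alpha h/H^2 .
$$
Throughout, $H$ and $\epsilon$ are smaller than fixed constants.

Take functions $\psi_a\ge0$ with $|\nabla\psi_a|\le C/H$ and $\sum_a\psi_a\le1$, with equality on $\tilde\Gamma_h$. Each $\psi_a$ is supported in a ball $B(y_a,H)$ with $y_a\in\Gamma$, and no point lies in more than $N\le C$ of the balls $B_a=B(y_a,2H)$. For example, take those hat functions of a Cartesian grid of spacing $H/(3\sqrt n)$ whose supports meet $\tilde\Gamma_h$. Let $D_a$ be the union of the surrogate cells contained in $B_a$, and let $|v|_{B,a}^2=\langle\psi_aBv,v\rangle$.

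For $U\in\mathcal P^r$, the shifted boundary operator and the shifted datum are
$$
S_hU=(PU)\circ M_h,\qquad \bar g=g\circ M_h .
$$
Given $v\in V_h$, let $U_a\in\mathcal P^r$ be the unique minimizer of
$$
J_a(U)=|U-v|_{A^+,a}^2+\omega\,\|U-v\|_{D_a}^2+\epsilon^{-1}|S_hU-\bar g|_{I,a}^2 . \tag{4}
$$
The ghost state is
$$
G(v,\bar g)=\sum_a\psi_aU_a . \tag{5}
$$
It is linear in the pair $(v,\bar g)$. We abbreviate $Gv=G(v,0)$.

**Remark 1.** There are $O(H^{1-n})$ problems (4), each of fixed size. Forming their right-hand sides visits $O(Hh^{-n})$ cells, a vanishing fraction of the grid. No integral over $\Gamma$, over a cut cell or over the gap $\Omega\setminus\tilde\Omega_h$ is computed.

### 2.3. Properties of the ghost state

For $U\in\mathcal P^r$ define
$$
R_a(U)=\omega\|U\|_{D_a}^2+\epsilon^{-1}|S_hU|_{I,a}^2,\qquad
\kappa_a(U)=H^{(n-1)/2}\|U\|_{L^\infty(B_a)} .
$$

**Lemma 1 (Gap inequality).** *There is $\alpha_0$ such that, for all $\alpha\ge\alpha_0$ and $U\in\mathcal P^r$,*
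$$
|U|_{A^-,a}^2\le|U|_{A^+,a}^2+\tfrac12R_a(U), \tag{6}
$$
$$
\epsilon\,\kappa_a(U)^2+\int_\Gamma\psi_a|PU|^2\le CR_a(U). \tag{7}
$$

*Proof.* Write $\kappa=\kappa_a(U)$ and $\|U\|_\infty=\|U\|_{L^\infty(B_a)}$. By (A.2),
$$
\epsilon\kappa^2\le C\,\frac h{H^2}\,\|U\|_{D_a}^2 . \tag{8}
$$

We first compare $\Gamma$ with the shifted points. Assign to each $y\in\Gamma\cap B(y_a,H)$ a nearest quadrature node $\tilde x$. It lies within $Ch$ of $y$, so the set assigned to one node has measure at most $C$ times the weight of that node. Moreover $|y-M_h(\tilde x)|\le Ch$. If $\operatorname{dist}(y,E)\ge C'h$ with $C'$ large enough, Assumption 2(ii) and (A.2) give
$$
\psi_a(y)|P(y)U(y)|\le\psi_a(\tilde x)|S_hU(\tilde x)|+C\epsilon\|U\|_\infty .
$$
The remaining points $y$ have measure at most $C\epsilon H^{n-1}$. Integrating and using the Cauchy–Schwarz inequality, we obtain
$$
\|U\|_\infty\int_\Gamma\psi_a|PU|\le C\kappa\,|S_hU|_{I,a}+C\epsilon\kappa^2 . \tag{9}
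$$
Young's inequality and (8) now give (7).

Next, let $\Phi_\ell=\psi_a\,U\cdot A_\ell U$. This field is supported in $B(y_a,H)$, is bounded by $CH^{1-n}\kappa^2$, and has Lipschitz constant at most $CH^{-n}\kappa^2$. By (3) and (A.1),
$$
|U|_{A^+,a}^2-|U|_{A^-,a}^2=\int_{\tilde\Gamma_h}\Phi\cdot\tilde\nu+O(\epsilon\kappa^2)
=\int_\Gamma\Phi\cdot\nu+O(\epsilon\kappa^2).
$$
In the first step, the quadrature error is at most $Ch$ times the Lipschitz constant times the area $CH^{n-1}$. The second step is the divergence theorem in the gap, whose volume within $B_a$ is at most $ChH^{n-1}$. By (2) and (9), the right-hand side is at least
$$
-C\kappa|S_hU|_{I,a}-C\epsilon\kappa^2\ \ge\ -\tfrac12\epsilon^{-1}|S_hU|_{I,a}^2-C\epsilon\kappa^2 .
$$
None of these constants depends on $\alpha$. Hence (8) yields (6) for $\alpha$ large. ∎

From now on $\alpha\ge\alpha_0$ is fixed. The next lemma is the key estimate.

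**Lemma 2 (Contraction).** *For arbitrary data $v$ and $\bar g$, the minimizer of (4) satisfies*
$$
|U_a|_{A^-,a}^2+|U_a-v|_{A^+,a}^2+\tfrac12R_a(U_a)\le J_a(0)
=|v|_{A^+,a}^2+\omega\|v\|_{D_a}^2+\epsilon^{-1}|\bar g|_{I,a}^2 . \tag{10}
$$

*Proof.* The least-squares residual is orthogonal to the fit, so
$$
J_a(0)=J_a(U_a)+|U_a|_{A^+,a}^2+R_a(U_a).
$$
Use (6) and $J_a(U_a)\ge|U_a-v|_{A^+,a}^2$. ∎

For $v\in V_h$, with $U_a$ computed from $\bar g=0$, define the seminorm
$$
|v|_\partial^2=|v-Gv|_{A^++A^-}^2+\tfrac12\sum_aR_a(U_a).
$$

**Proposition 1 (Boundary energy estimate).** *For all $v\in V_h$,*
$$
2\langle A^+v-A^-Gv,\,v\rangle-\langle(A^+-A^-)v,v\rangle\ge|v|_\partial^2-N\omega\|v\|^2, \tag{11}
$$
$$
|Gv|_{A^-}^2+|v|_\partial^2\le C\big(|v|_I^2+\omega\|v\|^2\big),\qquad
|v|_{A^-}\le C\epsilon^{-1/2}|v|_\partial . \tag{12}
$$

*Proof.* At each node, $Gv$ is a convex combination of the $U_a$. Summing (10) and using convexity gives
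$$
|Gv|_{A^-}^2+|Gv-v|_{A^+}^2+\tfrac12\sum_aR_a(U_a)\le|v|_{A^+}^2+N\omega\|v\|^2 .
$$
This implies the first bound in (12). It also implies (11), whose left-hand side equals $|v|_{A^+}^2-|Gv|_{A^-}^2+|v-Gv|_{A^-}^2$. Finally, (7) gives $|Gv|_I^2\le C\sum_a\kappa_a(U_a)^2\le C\epsilon^{-1}|v|_\partial^2$, and the triangle inequality yields the second bound in (12). ∎

Below, $u\in C^{r+1}$ means that $u$ is the restriction to $\overline\Omega$ of a $C^{r+1}$ function on $\mathbb R^n$.

**Lemma 3 (Accuracy).** *If $u\in C^{r+1}$ and $Pu=g$ on $\Gamma$, then*
$$
|\pi u-G(\pi u,\bar g)|_{A^-}\le C\big(h^{k+1}+\epsilon^{-1/2}H^{r+1}\big)\|u\|_{C^{r+1}} .
$$

*Proof.* Normalize $\|u\|_{C^{r+1}}=1$, and let $q_a\in\mathcal P^r$ be the Taylor polynomial of $u$ at $y_a$. Then $U_a-q_a$ is the minimizer of (4) for the data $\pi u-q_a$ and $\bar g-S_hq_a$. On the patch, these data are pointwise $O(h^{k+1}+H^{r+1})$ and $O(H^{r+1})$, respectively. Since $\omega H^n=\alpha\epsilon H^{n-1}$, Lemma 2 gives
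$$
|U_a-q_a|_{A^-,a}^2\le CH^{n-1}\big(h^{2k+2}+\epsilon^{-1}H^{2r+2}\big).
$$
The same bound holds for $|\pi u-q_a|_{A^-,a}^2$. Sum over the $O(H^{1-n})$ patches and use convexity. ∎

**Remark 2.** Lemmas 1 and 2 and Proposition 1 remain valid if the points $M_h(\tilde x)$ are perturbed by $O(h)$ and the projectors by $O(\epsilon)$. Indeed, this changes $S_hU$ pointwise by at most $C\epsilon\|U\|_\infty$, which (9) allows. Stability therefore does not require a watertight description of $\Gamma$.

## 3. The SBM for linear hyperbolic systems

In Sections 3 and 4, $K$ and $A_\ell$ are constant. The matrices $A^\pm$ are constant on each face, with $A^+-A^-=A_\nu$ exactly.

### 3.1. Weak discrete formulation

Let $T$ run over the surrogate cells and $F$ over the interior faces, and let $[v]=v_1-v_2$. Define
$$
\begin{aligned}
a_h(v,w)={}&(Kv,w)-\sum_T(v,A_\ell\partial_\ell w)_T+\sum_F\int_F(A^+v_1-A^-v_2)\cdot[w]+\langle A^+v-A^-Gv,\,w\rangle,\\
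l_h(w)={}&(f,w)+\langle A^-G(0,\bar g),\,w\rangle .
\end{aligned}
$$
The method reads: find $u_h(t)\in V_h$, with $u_h(0)=\pi u(0)$, such that
$$
(\partial_tu_h,w)+a_h(u_h,w)=l_h(w)\qquad\forall w\in V_h . \tag{13}
$$
This is the standard DG scheme on $\tilde\Omega_h$ with exterior state $G(u_h,\bar g)$.

### 3.2. Well-posedness and stability

Set
$$
|||v|||^2=2(Kv,v)+\sum_F\int_F[v]\cdot(A^++A^-)[v]+|v|_\partial^2 .
$$

**Theorem 1 (Stability).** *Under Assumptions 1 and 2,*
$$
2a_h(v,v)\ge|||v|||^2-N\omega\|v\|^2\qquad\forall v\in V_h . \tag{14}
$$
*In particular, if $f=0$ and $g=0$, then*
$$
\|u_h(t)\|^2\le\exp\!\Big(N\alpha\,\frac h{H^2}\,t\Big)\,\|u_h(0)\|^2 .
$$

*Proof.* We have $(v,A_\ell\partial_\ell v)_T=\frac12\int_{\partial T}v\cdot A_\nu v$. On an interior face, these terms and the flux add up to $\frac12[v]\cdot(A^++A^-)[v]$. On $\tilde\Gamma_h$ the quadrature is exact, so they add up to half the left-hand side of (11). This proves (14), and Gronwall's lemma gives the second claim. ∎

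The bound is independent of the grid for $H\ge\sqrt h$, and the growth rate tends to zero if $H/\sqrt h\to\infty$. The next result shows that the rate $h/H^2$ is optimal.

**Theorem 2 (Sharpness).** *Consider the acoustic system $\partial_tp+\nabla\cdot\boldsymbol v=0$, $\partial_t\boldsymbol v+\nabla p=0$ in the periodic channel $(\mathbb R/\mathbb Z)^{n-1}\times(0,1)$, with $\boldsymbol v\cdot\nu=0$ on the walls. Use a Cartesian grid whose surrogate boundary lies at distance $d\in(0,h)$ from the wall $x_n=0$, and let $h\le H\le1/10$. Replace the boundary flux in (13) by any rule with the following properties:*

- *at each node, it depends only on $u_h$ within distance $H$;*
- *it equals $A_{\tilde\nu}u_h$ whenever $u_h$ coincides there with an affine function satisfying the wall condition.*

*Then there is a nonzero state $u_h\in V_h$ at which*
$$
\frac{\mathrm d}{\mathrm dt}\|u_h\|^2\ge\frac{d}{25H^2}\,\|u_h\|^2 .
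$$

*Proof.* Choose grid planes $x_n=b_1$ and $x_n=b_2$ with $d+H<b_1\le3H$ and $b_1<b_2\le5H$. For $x_n\le b_1$, set $p=1$ and $\boldsymbol v=(x_n/H)\boldsymbol e_n$. Let both decay affinely to zero on $[b_1,b_2]$ and vanish beyond. This function is continuous and belongs to $V_h$, and $\|u_h\|^2\le50H$. It has no jumps, and the boundary flux is exact at both walls. Hence
$$
\frac{\mathrm d}{\mathrm dt}\|u_h\|^2=-2\int_{\tilde\Gamma_h}p\,\boldsymbol v\cdot\tilde\nu=\frac{2d}H . \qquad ∎
$$

**Remark 3.** The ghost state (5) belongs to this class, with reach $3H$. For a correction built from the boundary cell alone, $H\simeq h$ and the lower bound is of order $d/h^2$. Even the small-gap condition $|d|\le Ch^{1+\zeta}$ then gives no uniform energy inequality if $\zeta<1$. Theorem 2 concerns the natural energy of the surrogate domain, and does not exclude stability in other norms.

### 3.3. Consistency and convergence analysis

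From now on we assume $H\ge\sqrt h$, so that $\omega\le\alpha$. Set
$$
\mathcal E_h=h^{k+1/2}+H^{r+2}/h .
$$
If $H\simeq\sqrt h$ and $r=2k+1$, then $\mathcal E_h\simeq h^{k+1/2}$.

**Proposition 2 (Consistency error).** *Let $u\in C^{r+1}$, $f=Ku+A_\ell\partial_\ell u$ and $g=Pu$. Then*
$$
|a_h(\pi u,w)-l_h(w)|\le C\mathcal E_h\|u\|_{C^{r+1}}\big(\|w\|+|||w|||\big)\qquad\forall w\in V_h .
$$

*Proof.* Let $\eta=u-\pi u$, and integrate $(f,w)$ by parts on each cell. The volume terms containing $\eta$ vanish, because $\partial_\ell w\in V_h$. We are left with
$$
a_h(\pi u,w)-l_h(w)=-\sum_F\int_F(A^+\eta_1-A^-\eta_2)\cdot[w]-\int_{\tilde\Gamma_h}A_{\tilde\nu}\eta\cdot w+\big\langle A^-\big(\pi u-G(\pi u,\bar g)\big),w\big\rangle .
$$
Normalize $\|u\|_{C^{r+1}}=1$, so that $|\eta|\le Ch^{k+1}$. The interior faces have total area $O(1/h)$, so the first term is at most $Ch^{k+1/2}|||w|||$. By (A.3), the second is at most $Ch^{k+1/2}\|w\|$. By Lemma 3 and (12), the third is at most
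$$
C\big(\epsilon^{-1/2}h^{k+1}+\epsilon^{-1}H^{r+1}\big)|w|_\partial\le C\mathcal E_h|w|_\partial . \qquad ∎
$$

**Theorem 3 (Convergence).** *Let $u\in C^1([0,t_*];C^{r+1})$ solve (1). Then the solution of (13) satisfies*
$$
\max_{0\le t\le t_*}\|u(t)-u_h(t)\|\le Ce^{Ct_*}\,\mathcal E_h\max_{0\le t\le t_*}\|u(t)\|_{C^{r+1}} .
$$

*Proof.* Let $\xi=u_h-\pi u$. Proposition 2, with $f-\partial_tu$ in place of $f$, and (14) give
$$
\frac{\mathrm d}{\mathrm dt}\|\xi\|^2+|||\xi|||^2\le N\omega\|\xi\|^2+C\mathcal E_h\|u\|_{C^{r+1}}\big(\|\xi\|+|||\xi|||\big).
$$
Conclude by Young's inequality and Gronwall's lemma. ∎

### 3.4. Explicit time integration

Let $f=0$ and $g=0$. Write (1) as $\partial_tu=Lu$ and (13) as $\partial_tu_h=L_hu_h$. By (12) and (A.3), $\|L_h\|\le C/h$, however the boundary cuts the grid.

Let $Q_s(Z)=\sum_{j=0}^sZ^j/j!$ be the amplification matrix of the $s$-stage Runge–Kutta method of linear order $s$. We use the following result of Sun and Shu [21]. If $s\equiv3\pmod4$, there is $c_s>0$ such that $\|Q_s(Z)\|\le1$ for every real matrix $Z$ with $Z+Z^T\le0$ and $\|Z\|\le c_s$.

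**Theorem 4 (Fully discrete convergence).** *Let $s\equiv3\pmod4$. There is $c>0$ such that, for $\Delta t\le ch$,*
$$
\|Q_s(\Delta tL_h)\|\le1+C\omega\Delta t .
$$
*If $u$ is a smooth solution and $j\Delta t\le t_*$, then*
$$
\|u(j\Delta t)-Q_s(\Delta tL_h)^j\pi u(0)\|\le C_{u,t_*}\big(\mathcal E_h+\Delta t^s\big).
$$

*Proof.* By (14), the result of [21] applies to $Z=\Delta t(L_h-N\omega/2)$. Also $\|Q_s(\Delta tL_h)-Q_s(Z)\|\le C\omega\Delta t$. This proves the first claim.

Let $\gamma=1+N\omega/2$. For smooth $\varphi$ with $P\varphi=0$, set $\Pi\varphi=(\gamma-L_h)^{-1}\pi(\gamma-L)\varphi$. Proposition 2 and (14) give $\|\Pi\varphi-\pi\varphi\|\le C\mathcal E_h\|\varphi\|_{C^{r+1}}$. Moreover,
$$
L_h\Pi\varphi=\pi L\varphi+\gamma(\Pi\varphi-\pi\varphi).
$$
All time derivatives of $u$ satisfy the boundary condition. Hence $L_h\Pi\partial_t^iu=\Pi\partial_t^{i+1}u+O(\mathcal E_h)$ for every $i$. Since $\Delta t\|L_h\|\le C$, Taylor's formula in time gives
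$$
\|Q_s(\Delta tL_h)\Pi u(t)-\Pi u(t+\Delta t)\|\le C\Delta t\,(\mathcal E_h+\Delta t^s).
$$
Sum these local errors using the first claim. ∎

## 4. The SBM for the Poisson and Stokes equations

We now consider the stationary problem $Ku+A_\ell\partial_\ell u=f$, $Pu=g$. The method reads: find $u_h\in V_h$ such that
$$
a_h(u_h,w)=l_h(w)\qquad\forall w\in V_h . \tag{15}
$$
For the Poisson and Stokes systems $K$ is singular. The missing components are controlled through the following inf-sup condition.

**Assumption 3.** For every $\phi\in L^2(\Omega)^m$ there is $z\in H^1(\Omega)^m$ with $\|z\|_{H^1(\Omega)}\le C\|\phi\|_\Omega$ such that
$$
\phi+A_\ell\partial_\ell z\in\operatorname{range}K\ \text{ a.e. in }\Omega,\qquad A_\nu z\in\operatorname{range}P\ \text{ a.e. on }\Gamma .
$$

### 4.1. Well-posedness and convergence

**Theorem 5 (Stationary problems).** *Under Assumptions 1–3 there is $\Lambda\ge1$ such that (15) has a unique solution whenever $H\ge\Lambda\sqrt h$. If the exact solution belongs to $C^{r+1}$, then*
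$$
\|u-u_h\|\le C\mathcal E_h\|u\|_{C^{r+1}} .
$$

*Proof. Step 1.* We show that for each $v\in V_h$ there is $z_h\in V_h$ with
$$
\|z_h\|+|||z_h|||\le C\|v\|,\qquad \|v\|^2\le a_h(v,z_h)+C|||v|||\,\|v\| . \tag{16}
$$
Let $z$ be given by Assumption 3, with $\phi$ equal to $v$ extended by zero, and let $z_h=\pi z$. By (A.3) and (A.4),
$$
\|z\|_{\tilde\Gamma_h}+|z_h|_I\le C\|v\|,\qquad \sum_T\|z-z_h\|_{\partial T}^2\le Ch\|v\|^2 .
$$
Together with (12), this gives the first bound in (16).

Since $\phi+A_\ell\partial_\ell z$ takes values in the range of $K$,
$$
\|v\|^2\le-(v,A_\ell\partial_\ell z)+C|||v|||\,\|v\| .
$$
Integrate by parts on each cell, in this term and in $a_h$. Using $\partial_\ell v\in V_h$, we find
$$
\begin{aligned}
-(v,A_\ell\partial_\ell z)-a_h(v,z_h)={}&-(Kv,z_h)+\sum_F\int_F\Big(A^-[v]\cdot(z-z_{h,1})-A^+[v]\cdot(z-z_{h,2})\Big)\\
&-\langle A^-(v-Gv),z_h\rangle-\int_{\tilde\Gamma_h}A_{\tilde\nu}v\cdot z .
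\end{aligned}
$$
The first three terms are at most $C|||v|||\,\|v\|$.

For the last term, regard $W=Gv=\sum_a\psi_aU_a$ as a Lipschitz function on $\mathbb R^n$. Put $\kappa^2=\sum_a\kappa_a(U_a)^2$, so that $\epsilon\kappa^2\le C|||v|||^2$ by (7). On each face, replace $W$ by its value at one node. The resulting error in $L^2(\tilde\Gamma_h)$, and in the discrete norm, is at most $C\epsilon\kappa$. Since the quadrature is exact on traces of $V_h$,
$$
\|A_{\tilde\nu}(v-W)\|_{\tilde\Gamma_h}\le C|v-W|_{A^++A^-}+C\epsilon\kappa\le C|||v||| .
$$
Next, the divergence theorem and $A_\nu z=PA_\nu z$ give
$$
\int_{\tilde\Gamma_h}A_{\tilde\nu}W\cdot z=\int_\Gamma PW\cdot A_\nu z-\int_{\Omega\setminus\tilde\Omega_h}\partial_\ell(W\cdot A_\ell z).
$$
By (7), $\|PW\|_\Gamma\le C|||v|||$. In the gap, (A.1), (A.2) and (A.4) give
$$
\|W\|_{\Omega\setminus\tilde\Omega_h}+H\|\nabla W\|_{\Omega\setminus\tilde\Omega_h}\le Ch^{1/2}\kappa,\qquad
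\|z\|_{\Omega\setminus\tilde\Omega_h}\le Ch^{1/2}\|v\| .
$$
So the gap integral is at most $C(h^{1/2}+\epsilon)\kappa\|v\|\le C|||v|||\,\|v\|$. This proves (16).

*Step 2.* Suppose that $|a_h(v,w)|\le\delta(\|w\|+|||w|||)$ for all $w\in V_h$. Then (16) and (14) give
$$
\|v\|\le C(\delta+|||v|||),\qquad |||v|||^2\le2\delta\big(\|v\|+|||v|||\big)+N\omega\|v\|^2 .
$$
Since $\omega\le\alpha/\Lambda^2$, it follows that $\|v\|\le C\delta$ for $\Lambda$ large. The case $\delta=0$ shows unique solvability. The choice $v=u_h-\pi u$ and Proposition 2 give the error estimate. ∎

### 4.2. The two model problems

Let $\Gamma$ be split into a Dirichlet part $\Gamma_D$ and a Neumann part $\Gamma_N$, both embedded. We assume that $\Gamma_D$ has nonempty interior, and that $\Gamma_N$ either is empty or has nonempty interior. The splitting and the normal on $\Gamma_N$ are taken regular enough for Assumption 2(ii).

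We use two classical facts about Lipschitz domains. The divergence maps $H_0^1(\Omega)^n$ onto the $L^2$ functions of zero mean [13]. It also maps the symmetric tensor fields in $H_0^1$ onto the $L^2$ vector fields orthogonal to the rigid motions [12]. Both maps have bounded right inverses.

If boundary values are allowed on a nonempty open part of $\Gamma$, both maps become onto $L^2$. Indeed, a constant or a rigid motion orthogonal to the enlarged range must vanish on that part of $\Gamma$, and is therefore zero.

*Poisson equation.* Let $u=(\boldsymbol\tau,p)$ solve $\boldsymbol\tau+\nabla p=0$ and $\nabla\cdot\boldsymbol\tau=f$. We prescribe $p$ on $\Gamma_D$ and $\boldsymbol\tau\cdot\nu$ on $\Gamma_N$. Then $\xi\cdot A_\nu\xi=2\xi_p\,\boldsymbol\xi_\tau\cdot\nu$ vanishes on $\ker P$. Assumption 3 holds with $z=(\boldsymbol z_\tau,0)$, where $\nabla\cdot\boldsymbol z_\tau=-\phi_p$ and $\boldsymbol z_\tau=0$ on $\Gamma_N$.

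*Stokes equations.* Let $u=(\boldsymbol\tau,p,\boldsymbol v)$, with $\boldsymbol\tau$ symmetric, solve
$$
\tfrac1{2\mu}\boldsymbol\tau-\varepsilon(\boldsymbol v)=0,\qquad \nabla\cdot\boldsymbol v=0,\qquad -\nabla\cdot\boldsymbol\tau+\nabla p=\boldsymbol f ,
$$
where $\varepsilon(\boldsymbol v)$ is the symmetric gradient. We prescribe $\boldsymbol v$ on $\Gamma_D$ and $\boldsymbol\tau\nu-p\nu$ on $\Gamma_N$. Then $\xi\cdot A_\nu\xi=2\boldsymbol\xi_v\cdot(\xi_p\nu-\boldsymbol\xi_\tau\nu)$ vanishes on $\ker P$. If $\Gamma_N\ne\emptyset$, Assumption 3 holds with $z=(\boldsymbol z_\tau,0,\boldsymbol z_v)$, where
$$
\nabla\cdot\boldsymbol z_\tau=\boldsymbol\phi_v,\quad \boldsymbol z_\tau|_{\Gamma_N}=0,\qquad
\nabla\cdot\boldsymbol z_v=-\phi_p,\quad \boldsymbol z_v|_{\Gamma_D}=0 .
$$

If $\Gamma_N=\emptyset$, normalize $p$ to have zero mean on $\tilde\Omega_h$. Add to $a_h$ the product of the mean pressures of its two arguments, and add the corresponding square to $|||\cdot|||^2$. In Step 1, remove the mean from $\phi_p$. This adds $C|||v|||^2$ to the second bound in (16), which does not affect Step 2.

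**Corollary 1.** *For the Poisson and Stokes problems with $u\in C^{2k+2}$, the method (15) with $H=\Lambda\sqrt h$ and $r=2k+1$ approximates every unknown, including the stress and the pressure, with an $L^2$-error $O(h^{k+1/2})$.*

Compared with [1], neither a small gap nor a body-fitted Neumann boundary is needed, and the degree is arbitrary. In exchange, the formulation has more unknowns and asks for smoother solutions.

## 5. The SBM for nonlinear conservation laws

Consider
$$
\partial_tu+\partial_\ell f_\ell(u)=0\quad\text{in }\Omega,\qquad Pu=g\quad\text{on }\Gamma, \tag{17}
$$
with fluxes $f_\ell$ smooth on an open set $\mathcal O\subset\mathbb R^m$, and let $f_\nu=\nu_\ell f_\ell$. We assume there is a smooth symmetric positive definite $\Theta$ on $\mathcal O$ such that all $\Theta f_\ell'$ are symmetric.

**Assumption 4.** Problem (17) has a solution $u$ that is smooth on $[0,t_*]\times\overline\Omega$, with values in a compact subset of $\mathcal O$. At each time, $A_\ell=\Theta(u)f_\ell'(u)$ and $P$ satisfy Assumption 2.

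**Remark 4.** For the Euler equations of an ideal gas with slip walls, Assumption 2(i) holds automatically. Take for $\Theta$ the Hessian of the entropy, and let $P$ extract the normal momentum. If a state lies in $\ker P$, then its entropy variables lie in $\ker P$, and $f_\nu=(0,p\nu,0)$ lies in $\operatorname{range}P$. Differentiating in a direction $\xi\in\ker P$ gives $\Theta\xi\in\ker P$ and $f_\nu'\xi\in\operatorname{range}P$. Hence $\xi\cdot\Theta f_\nu'\xi=0$.

### 5.1. Weak discrete formulation

Fix $\lambda$ strictly larger than the spectral radius of $f_\nu'(u)$, for all unit vectors $\nu$ and all values of $u$. We use the Lax–Friedrichs flux
$$
\hat f(v_1,v_2)=\tfrac12\big(f_\nu(v_1)+f_\nu(v_2)\big)+\tfrac\lambda2(v_1-v_2).
$$
The ghost state $G(u_h,\bar g)$ is given by (4) and (5), with the weights
$$
A^\pm=\tfrac12\Theta(u_h)\big(\lambda I\pm f_{\tilde\nu}'(u_h)\big) \tag{18}
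$$
evaluated at the trace of $u_h$. The scheme is: $u_h(0)=\pi u(0)$ and, for all $w\in V_h$,
$$
(\partial_tu_h,w)-\sum_T\big(f_\ell(u_h),\partial_\ell w\big)_T+\sum_F\int_F\hat f(u_{h,1},u_{h,2})\cdot[w]+\big\langle\hat f\big(u_h,G(u_h,\bar g)\big),w\big\rangle=0 . \tag{19}
$$

### 5.2. Convergence analysis

**Theorem 6 (Convergence for nonlinear systems).** *Let Assumptions 1 and 4 hold, and let $k>(n+1)/2$, $r=2k+1$ and $H=\sqrt h$. If $\alpha$ is large enough and $h$ is small enough, then (19) has a unique solution on $[0,t_*]$, and*
$$
\max_{0\le t\le t_*}\|u(t)-u_h(t)\|\le C_{u,t_*}\,h^{k+1/2} .
$$

*Proof.* Let $\xi=u_h-\pi u$, $\eta=u-\pi u$ and $e=u_h-u=\xi-\eta$. We work on a time interval $[0,t_1]$ on which
$$
\|\xi\|\le h^{1+n/2}. \tag{20}
$$

*Step 1: pointwise bounds.* By (20) and (A.3), $|e|\le Ch$. Hence the weights (18) are uniformly positive definite and satisfy (3), with constants independent of $\alpha$. This determines $\alpha_0$, and Section 2.3 applies at each time, with $G$ the linear map defined by the current weights. Thus
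$$
G(u_h,\bar g)-u=G\xi-\rho-\eta,\qquad \rho=\pi u-G(\pi u,\bar g).
$$
By (12) and Lemma 3, $|G\xi|_I\le Ch^{-1/2}\|\xi\|$ and $|\rho|_I\le Ch^{k+3/4}$. The quadrature weights are at least $ch^{n-1}$, so $|G(u_h,\bar g)-u|\le Ch$ at every node. In particular, (19) is a well-defined, locally Lipschitz system of ordinary differential equations.

*Step 2: linearization.* Let $\Theta_h$ be the piecewise constant function equal to $\Theta(u)$ at the cell centers. Subtract from (19) the weak form of (17), and take $w=\Theta_h\xi\in V_h$.

Call a term *negligible* if it is bounded by $C(\|\xi\|+h^{k+1/2})\|\xi\|$. By (A.3), changing a volume or face flux by $O(h)(|\xi|+|\eta|)$ produces a negligible term. On $\tilde\Gamma_h$, so does a change by $O(h)(|G\xi|+|\rho|)$ or by $O(h^{k+1})$. By Step 1, the following operations are therefore allowed:

- linearizing the fluxes about $u$;
- replacing $\Theta_h$ by $\Theta(u)$ in front of a flux difference;
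- changing the linearized coefficients by $O(h)$.

On interior faces, define $A^\pm$ by (18) with $u$ in place of $u_h$. Up to negligible terms, the four contributions are as follows.

1. The time derivative gives $\frac12\frac{\mathrm d}{\mathrm dt}(\Theta_h\xi,\xi)$, because $(\partial_t\eta,w)=0$.

2. The cell $T$ gives $-(A_\ell e,\partial_\ell\xi)_T$, with $A_\ell$ frozen at its center. The part containing $\eta$ vanishes. The rest equals $-\frac12\int_{\partial T}\xi\cdot(A^+-A^-)\xi$, where $A^+-A^-$ is taken for the outer normal of $T$. On $\tilde\Gamma_h$ this integral may be replaced by its quadrature.

3. The interior face $F$ gives $\int_F(A^+e_1-A^-e_2)\cdot[\xi]$.

4. On $\tilde\Gamma_h$, we may evaluate $\int f_{\tilde\nu}(u)\cdot w$ by quadrature, since $f_{\tilde\nu}(u)$ is within $Ch^{k+1}$ of a polynomial of degree $k$ on each face. The contribution is then $\langle A^+\xi-A^-G\xi,\xi\rangle+\langle A^-\rho,\xi\rangle$.

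*Step 3: conclusion.* These are the terms already met in Theorem 1 and Proposition 2. With $K=0$ in the definition of $|||\cdot|||$, (11), (12) and Lemma 3 give
$$
\frac{\mathrm d}{\mathrm dt}(\Theta_h\xi,\xi)+|||\xi|||^2\le C\|\xi\|^2+Ch^{k+1/2}\big(\|\xi\|+|||\xi|||\big).
$$
Gronwall's lemma yields $\|\xi\|\le Ch^{k+1/2}$ on $[0,t_1]$, with $C$ independent of $t_1\le t_*$. Since $k+\frac12>1+\frac n2$, inequality (20) is strict for small $h$. By continuation, the solution exists and satisfies the estimate up to $t_*$. ∎

## 6. Summary

We have shown that a standard DG scheme on a staircase domain can be made stable and accurate to any order by changing only its ghost state. The construction uses point values of the shift map, allows gaps of the order of the mesh size, and applies to domains with corners and edges. It covers linear hyperbolic systems with explicit time steps proportional to $h$, smooth solutions of nonlinear conservation laws, and the Poisson and Stokes problems. The patches have width $\sqrt h$, which is the smallest width compatible with a uniform estimate of the natural energy for corrections exact on affine data.

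## Appendix A. Some useful inequalities

*Geometry.* The gap, and the cells with a face on $\tilde\Gamma_h$, lie within $2h$ of $\Gamma$. Since $\Gamma$ is locally a Lipschitz graph,
$$
|\Gamma\cap B_a|+|\tilde\Gamma_h\cap B_a|\le CH^{n-1},\qquad |(\Omega\setminus\tilde\Omega_h)\cap B_a|\le ChH^{n-1}. \tag{A.1}
$$
By the interior cone condition, every point of $\Gamma$ is within $Ch$ of a surrogate cell, and hence within $Ch$ of $\tilde\Gamma_h$.

*Polynomials.* The cone condition also shows that $D_a$ contains a ball of radius $cH$. Equivalence of norms on $\mathcal P^r$ and scaling then give
$$
\|U\|_{L^\infty(B_a)}+H\|\nabla U\|_{L^\infty(B_a)}\le CH^{-n/2}\|U\|_{D_a},\qquad
\|\nabla U\|_{L^\infty(B_a)}\le CH^{-1}\|U\|_{L^\infty(B_a)} . \tag{A.2}
$$

*Inverse, trace and approximation inequalities* [10]. For $v\in V_h$ and $z\in H^1(T)^m$,
$$
\begin{gathered}
h\|\nabla v\|_T+h^{1/2}\|v\|_{\partial T}+h^{n/2}\|v\|_{L^\infty(T)}\le C\|v\|_T,\\
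\|z\|_{\partial T}\le C\big(h^{-1/2}\|z\|_T+h^{1/2}\|\nabla z\|_T\big),\qquad
\|z-\pi z\|_{\partial T}\le Ch^{1/2}\|\nabla z\|_T .
\end{gathered} \tag{A.3}
$$

*Strip inequality.* Integrating along the vertical lines of local Lipschitz charts gives, for $z\in H^1(\Omega)^m$,
$$
\int_{\{x\in\Omega:\ \operatorname{dist}(x,\Gamma)\le2h\}}|z|^2\le Ch\,\|z\|_{H^1(\Omega)}^2 . \tag{A.4}
$$
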